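\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Trp}{\operatorname{Tr}_{+}}

\begin{document}

\title{Synchronisation and the rate of information in Hindmarsh-Rose networks with electrical synapses and chemical synapses of arbitrary strength}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study Hindmarsh-Rose (HR) networks of any size $N$ in which electrical synapses coexist with sigmoidal chemical synapses of steepness $\lambda$. We prove that an inhibitory network whose neurons receive equal total input synchronises completely, from every initial condition, once the electrical coupling exceeds an explicit threshold that depends neither on the chemical strength nor on $N$. The two coupling matrices need not commute. The threshold is proportional to $\lambda$, and this order is optimal. For excitatory networks the best such threshold is exponential in $\lambda$. We also prove that the Kolmogorov-Sinai entropy is at most $51\lambda N$, for every topology and all synaptic strengths. For large $\lambda$, inhibitory networks attain this bound up to a constant factor.
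\end{abstract}

\maketitle

\section{Introduction}

Many neurons are linked to each other in two ways at once. A gap junction passes a current proportional to the difference of two membrane potentials. A chemical synapse opens a conductance that depends steeply on the presynaptic potential. The first kind of link pulls potentials together, while the second may drive them apart, and their interplay shapes the rhythms of inhibitory circuits \cite{Kopell}. A neuron can receive thousands of chemical inputs. It is therefore natural to ask which properties of a network survive when the total chemical strength is arbitrarily large.

Baptista, Moukam Kakmeni and Grebogi \cite{BMG} examined HR neurons \cite{HR} with both kinds of synapses. They assumed commuting coupling matrices, linearised about the synchronous state, and used an approximate rescaling to pass from two neurons to larger networks. In simulations with up to eight inhibitory neurons, the electrical strength needed for synchronisation first rose with the chemical strength and then levelled off.

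Most of the theory of such networks is local, and rests on the master stability function \cite{Pecora}. It covers chemical coupling \cite{Hasler,Checco}, excitatory coupling combined with gap junctions \cite{Jhou}, and layers that do not commute \cite{Irving,Genio}. Global results, valid for all initial conditions, are known for electrical coupling \cite{Oud,Steur}, and contraction arguments give global criteria for nonlinear and chemical coupling \cite{Shih,Ndow}. Bossy, Fontbona and Olivero \cite{Bossy} treat both kinds of synapses in a mean-field Hodgkin-Huxley model, where all neurons feel the same chemical conductance. On a general graph, the usual way to make gap junctions dominate is to bound the chemical term by its Lipschitz constant. The resulting threshold grows in proportion to the chemical strength, so it cannot account for a plateau. We know of no earlier proof of a plateau on general graphs.

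The second subject of Ref.~\cite{BMG} is the Kolmogorov-Sinai (KS) entropy $H_{KS}$, the information that a network generates per unit time. A bound linear in $N$ was derived there for a class of networks called UPPER. It depends on the approximate rescaling and on a conjecture \cite{BMDH} that compares the Lyapunov exponents of the attractor with those of the synchronous state. Rigorous entropy bounds for general and for interconnected systems are available \cite{Pogromsky,Matveev,Yang}. They are expressed through Jacobians or interconnection gains, and the pointwise size of these grows with the chemical strength.

We remove this dependence from both problems by one observation. The sigmoid satisfies $S'\le\lambda S$, so the destabilising effect of a synapse is at most $\lambda$ times the current that it carries. That current has to be balanced by the intrinsic currents of the neurons, however large the conductance is.

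The networks are specified in Secs.~\ref{topology} and \ref{model}, and Sec.~\ref{stability} records what a quadratic Lyapunov function gives. Below, $\kappa$ is the total chemical strength received by a neuron, $\sigma$ is the electrical strength times the spectral gap of the electrical graph, and $\omega$ is the ratio of the largest chemical out-degree to the common in-degree. Undirected networks have $\omega=1$. We take $\lambda\ge10$, the value of Ref.~\cite{BMG} being $\lambda=10$. We prove the following.

\begin{itemize}
\item (Sec.~\ref{plateau}) An inhibitory network with equal in-degrees and
\begin{equation}
\sigma\ \ge\ (150+20\,\omega)\,\lambda
\label{main}
\end{equation}
synchronises from every initial condition, for every $N$ and every $\kappa\ge0$. The convergence is exponential, at a rate that is the same for all these networks.

\item (Sec.~\ref{combined}) Let $\sigma^*_{\rm inh}$ be the least number such that $\sigma>\sigma^*_{\rm inh}$ forces global synchronisation in all inhibitory networks with equal in-degrees and $\omega=1$, whatever $N$ and $\kappa$ are. Define $\sigma^*_{\rm exc}$ likewise for excitatory networks. Then
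\begin{equation}
1.9\,\lambda\le\sigma^*_{\rm inh}\le170\,\lambda,
\qquad
0.04\,e^{0.4\lambda}\le\sigma^*_{\rm exc}\le350\,\lambda^2e^{3.75\lambda}.
\label{orders}
\end{equation}

\item (Sec.~\ref{information}) In every inhibitory or excitatory network, with no condition on degrees or strengths, every invariant probability measure satisfies
\begin{equation}
H_{KS}\le H_L\le51\,\lambda N,
\label{entropy}
\end{equation}
where $H_L$ is the mean sum of the positive Lyapunov exponents.

\item (Appendix) There are constants $c_0>0$, $\lambda_0$ and $N_0$ such that, for all $\lambda\ge\lambda_0$ and $N\ge N_0$, some inhibitory network of $N$ neurons has an invariant measure with $H_{KS}\ge c_0\lambda N$.
\end{itemize}

\section{The topology of the networks}\label{topology}

The electrical synapses have strength $g_l\ge0$ and are described by a symmetric matrix $G$ with non-negative off-diagonal entries and zero row sums. Its eigenvalues are $0=\gamma_1\ge\gamma_2\ge\dots\ge\gamma_N$. The chemical synapses have strength $g_n\ge0$ and are described by a non-negative matrix $C$ with zero diagonal, where $C_{ij}$ is the weight from neuron $j$ to neuron $i$. The matrix $C$ need not be symmetric, and no relation between $C$ and $G$ is assumed.

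In Secs.~\ref{stability}--\ref{combined} we assume equal in-degrees, $\sum_jC_{ij}=k>0$ for all $i$. This makes the synchronous states an invariant set \cite{Hasler}. We then put
\begin{equation}
\kappa=kg_n,\qquad \sigma=g_l|\gamma_2|,\qquad W=C/k,\qquad
\omega=\max_j\sum_iW_{ij}\ge1 .
\end{equation}
The rows of $W$ sum to one, so $\|W\|_2\le\sqrt\omega$.

Brackets denote averages over the neurons, $\av a=N^{-1}\sum_ia_i$, and $\Var$ and $\Cov$ refer to this average. Products and functions of vectors are taken componentwise, and $a_+=\max(a,0)$. We use
\begin{equation}
-\av{a\,Gb}=\frac1{2N}\sum_{i\ne j}G_{ij}(a_i-a_j)(b_i-b_j),
\qquad
-g_l\av{a\,Ga}\ge\sigma\Var a .
\label{dirichlet}
\end{equation}

\section{The networks of coupled neurons and their absorbing set}\label{model}

With the parameter values of Ref.~\cite{BMG}, the network is
\begin{equation}
\dot p_i=F_i-J_i+g_l(Gp)_i,\qquad
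\dot q_i=1-5p_i^2-q_i,\qquad
\dot n_i=r\,[4(p_i+1.6)-n_i],
\label{network}
\end{equation}
where $r=0.005$. The intrinsic and chemical currents are
\begin{equation}
F_i=f(p_i)+q_i-n_i+3.2,\qquad f(p)=3p^2-p^3,\qquad
J_i=g_n(p_i-V)\sum_jC_{ij}S(p_j).
\end{equation}
Here $S(p)=1/(1+e^{-\lambda(p-\Theta)})$ with $\Theta=-0.25$. The reversal potential is $V=-2$ in an inhibitory network and $V=2$ in an excitatory one. From $S'=\lambda S(1-S)$ and the definition of $S$,
\begin{equation}
0<S'\le\lambda S,\qquad S'\le\lambda/4,\qquad S(p)\le e^{\lambda(p-\Theta)}.
\label{sigmoid}
\end{equation}
A network \emph{synchronises globally} if, along every solution, the difference between the states of any two neurons tends to zero.

We first need bounds that do not involve the coupling. For $P\ge4$ let $\mathcal B_P$ be the box
\[
|p_i|\le P,\qquad -5P^2\le q_i\le P/2,\qquad |n_i-6.4|\le4P+1
\qquad(i=1,\dots,N).
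\]
On a face $p_i=P$ both synaptic terms in $\dot p_i$ are non-positive, so $\dot p_i\le-P^3+3P^2+4.5P-2.2<0$. On a face $p_i=-P$ both are non-negative, so $\dot p_i\ge P^3-2P^2-4P-4.2>0$. On the faces in $q_i$ and $n_i$ the inward velocities are at least $1$ and $r$.

Hence, outside $\mathcal B_4$, the least $P$ for which the state lies in $\mathcal B_P$ decreases along a solution at a rate bounded away from zero. Every solution enters $\mathcal B=\mathcal B_4$ at some finite time $t_0$ and stays there. From now on we work in $\mathcal B$, where
\begin{equation}
|p_i|\le4,\qquad -100.2\le q_i-n_i+3.2\le15.8,\qquad -117\le F_i\le128 .
\label{box}
\end{equation}

\section{Stability analysis with a quadratic function}\label{stability}

This section follows standard lines \cite{Oud,Steur,Ndow}. It applies to both values of $V$, and it provides estimates that are used later.

For all real $s,a,b$, maximising over $b$ gives
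\begin{equation}
\left(3s-\tfrac34s^2\right)a^2+\left(1-\tfrac s2\right)ab-\tfrac1{10}b^2
\le\left[3-\tfrac18(s-2)^2\right]a^2\le3a^2 .
\label{quadratic}
\end{equation}
Let $D=\Var p+\frac1{10}\Var q+\frac1{4r}\Var n$, and write each variance as a sum over pairs of neurons. For the pair $i,j$ take $s=p_i+p_j$, $a=p_i-p_j$ and $b=q_i-q_j$. Then $a[f(p_i)-f(p_j)]\le(3s-\frac34s^2)a^2$, and the mixed terms in $p$ and $n$ cancel. Equations (\ref{dirichlet}) and (\ref{quadratic}) give
\begin{equation}
\tfrac12\dot D\le(3-\sigma)\Var p-\Cov(p,J).
\label{Ddot}
\end{equation}
With $\bar p=\av p$, the last term is
\begin{equation}
-\Cov(p,J)=-\kappa\av{(p-\bar p)^2\,WS(p)}
-\kappa(\bar p-V)\av{(p-\bar p)\,W[S(p)-S(\bar p)]}.
\label{covJ}
\end{equation}
Suppose that $\dot D$ is eventually at most a negative multiple of $\Var p$. Then $\Var p$ is integrable in time and has a bounded derivative, so it tends to zero. The differences in $q$ and $n$ follow, because they obey stable linear equations driven by the differences in $p$. This happens in two situations.

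\emph{Dominant electrical coupling.} Any chord of $S$ with one end at $\bar p$ has slope at most $\min(\lambda/4,1/|\bar p-\Theta|)$. To see the second bound, take $\bar p>\Theta$ by symmetry. If the other end is below $\Theta$, use $0<S<1$. Otherwise, concavity bounds the slope by that of the chord from $\Theta$ to $\bar p$. So $|\bar p-V|$ times the slope is at most $1+\lambda|\Theta-V|/4$, and the network synchronises globally if
\begin{equation}
\sigma>3+\kappa\sqrt\omega\,\left(1+\lambda|\Theta-V|/4\right).
\label{critA}
\end{equation}

\emph{Extreme chemical coupling.} Put $g_0=\kappa S(-4)$ and suppose that
\begin{equation}
g_0\ge516\,\lambda\sqrt\omega .
\label{critB}
\end{equation}
At a neuron where $|p_i-V|$ is largest, this quantity has derivative at most $128-g_0|p_i-V|$. So eventually $|p_i-V|\le\eta=129/g_0$ for all $i$, and $\lambda\eta\sqrt\omega\le1/4$. By Eqs.~(\ref{sigmoid}) and (\ref{covJ}),
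\[
-\Cov(p,J)\le-\kappa S(V-\eta)\left[1-\lambda\eta\sqrt\omega\,e^{2\lambda\eta}\right]\Var p\le-\tfrac12g_0\Var p .
\]
The network therefore synchronises globally for every $g_l\ge0$.

Together, Eqs.~(\ref{critA}) and (\ref{critB}) already give a threshold that is independent of $\kappa$. It is of order $\lambda^2e^{3.75\lambda}$, which exceeds $10^{20}$ at $\lambda=10$. For inhibitory networks with $\omega=1$, the next section replaces it by $170\lambda$.

\section{A threshold for inhibition of any strength}\label{plateau}

In this section $V=-2$ and Eq.~(\ref{main}) holds. The variance is a poor measure of disorder here, because a few neurons with raised potential contribute little to it and yet release an exponentially large conductance. We use a function that grows exponentially above a reference potential and only linearly below it. The reference is chosen so that its synaptic current is bounded.

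\subsection{The Lyapunov function}

Let $j(c)=\kappa(c+2)S(c)$ be the chemical current of a synchronous state with potential $c$. Define $c_*>-2$ by $j(c_*)=40$, with $c_*=\infty$ if $\kappa=0$. Let
\[
m=\lambda^{-1}\ln\av{e^{\lambda p}}\in[-4,4].
\]
The reference potential $c(t)\in[-4,4]$ is defined as follows.

\emph{Case 1:} $\kappa S(-2)\le40\lambda$. We take $c=\min(m,c_*)$.

\emph{Case 2:} $\kappa S(-2)>40\lambda$. We take for $c$ the point of $[-2,c_*]$ nearest to $m$. In this case $c_*<-2+1/\lambda$.

Put
\[
h_i=e^{\lambda(p_i-c)/2},\quad u_i=e^{\lambda(p_i-m)/2},\quad
\theta=\av{h^2}=e^{\lambda(m-c)},\quad v=\Var u,\quad
\rho_i=(h_i-1)^2,\quad R=\av\rho .
\]
Then $\av{u^2}=1$, $h=\sqrt\theta\,u$ and $\Var h=\theta v$. Also
\begin{equation}
v\le1,\qquad \av{(u-1)^2}=2(1-\av u)\le2v,\qquad R\le2\theta v+|\theta-1| .
\label{Rv}
\end{equation}
The last bound follows from $R=\theta v+(\av h-1)^2$ and $(\av h-1)^2\le|\av h^2-1|=|\theta-1-\theta v|$.

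For real $w\ne0$, the elementary bounds $\coth t\le1+1/t$ and $1-e^{-t}\ge t/(1+t)$, valid for $t>0$, give
\begin{equation}
|e^w-1|\le\left(1+\frac4{|w|}\right)(e^{w/2}-1)^2,
\qquad
|w|\le(|w|+2)\,|e^{w/2}-1| .
\label{elementary}
\end{equation}
The main part of the Lyapunov function is
\begin{equation}
U=\lambda^{-1}\av{h^2-1-\lambda(p-c)} .
\end{equation}
Since $(e^{w/2}-1)^2\le e^w-1-w\le w(e^w-1)$ and $|p_i-c|\le8$, Eq.~(\ref{elementary}) yields
\begin{equation}
R/\lambda\le U\le8.4R,\qquad \Var p\le\av{(p-c)^2}\le8.2^2R .
\label{UR}
\end{equation}
The function $c(t)$ is Lipschitz, and it is locally constant whenever $\theta\ne1$. Thus $(\theta-1)\dot c=0$ and $\dot U=\av{(h^2-1)\dot p}$. Here and below, derivatives are taken for almost every time. Writing $h^2-1=(u^2-1)+(\theta-1)u^2$ in the intrinsic term, we get
\begin{equation}
\dot U=g_l\av{h^2\,Gp}-\av{(h^2-1)(J-j(c))}+\Cov(u^2,F)
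+(\theta-1)\left[\av{u^2F}-j(c)\right].
\label{Udot}
\end{equation}
We estimate the four terms in turn.

\subsection{The electrical synapses}

We use $(e^a-e^b)(a-b)\ge4(e^{a/2}-e^{b/2})^2$, a standard inequality in the theory of entropy decay for Markov chains \cite{Diaconis}. With Eqs.~(\ref{dirichlet}) and (\ref{main}) it gives
\begin{equation}
g_l\av{h^2\,Gp}\le-\frac{4\sigma}{\lambda}\Var h\le-(600+80\omega)\,\theta v .
\label{electrical}
\end{equation}

\subsection{The chemical synapses}

The second term of Eq.~(\ref{Udot}) equals $N^{-1}\sum_{i,l}W_{il}T_{il}$, where
\[
T_{il}=-(h_i^2-1)\left[\kappa(p_i+2)S(p_l)-j(c)\right].
\]
We claim that, for every $\kappa$,
\begin{equation}
N^{-1}\sum_{i,l}W_{il}T_{il}\le80(1+\omega)\,\theta v .
\label{chemical}
\end{equation}
The proof uses two facts. By Eq.~(\ref{sigmoid}), the ratio $S(p_l)/S(c)$ lies between $1$ and $h_l^2$. And for all real $a,b$,
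\begin{equation}
-(a^2-1)(b^2-1)=(a-b)^2-(ab-1)^2\le(a-b)^2 .
\label{identity}
\end{equation}

Suppose first that $c\ge-2$, so that $0\le j(c)\le40$. Since $(h_i^2-1)(p_i-c)\ge0$, replacing $p_i+2$ by $c+2$ cannot decrease $T_{il}$. Hence, for some $t_l\in[0,1]$,
\[
T_{il}\le-j(c)(h_i^2-1)\left[\frac{S(p_l)}{S(c)}-1\right]
=-j(c)\,t_l\,(h_i^2-1)(h_l^2-1)\le40(h_i-h_l)^2 .
\]
Now use $(h_i-h_l)^2\le2(h_i-\av h)^2+2(h_l-\av h)^2$ and sum. This gives Eq.~(\ref{chemical}).

Suppose next that $c<-2$. This occurs only in Case 1, with $c=m$ and $\theta=1$. Put $d=-2-c>0$ and $d_i=-2-p_i$. Then
\[
T_{il}=\kappa(h_i^2-1)\left[d_iS(p_l)-dS(c)\right],
\qquad
\kappa S(c)\le\kappa S(-2)(1+e^{-1.75\lambda})e^{-\lambda d}\le41\lambda e^{-\lambda d}.
\]
Note that $41te^{-t}<16$ for all $t$. There are three possibilities.
\begin{itemize}
\item If $p_i\ge-2$, then $h_i>1$ and $d_i\le0$, so $T_{il}\le0$.
\item If $p_i\le c$, then $h_i\le1$ and $d_i\ge d$. Using $1-h^2\le2(1-h)$,
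\[
T_{il}\le\kappa dS(c)(1-h_i^2)(1-h_l^2)_+\le64\,|1-h_i|\,|1-h_l|\le32(\rho_i+\rho_l).
\]
\item If $c<p_i<-2$, then $h_i>1$, $0<d_i<d$ and $\kappa S(c)h_i^2d_i\le41\lambda d_ie^{-\lambda d_i}<16$. By Eq.~(\ref{identity}) and $1-1/h_i\le h_i-1$,
\[
T_{il}\le16(1-h_i^{-2})(h_l^2-1)_+\le16(h_l-1/h_i)^2\le32(\rho_i+\rho_l).
\]
\end{itemize}
The sum is thus at most $32(1+\omega)R\le64(1+\omega)v$. This proves Eq.~(\ref{chemical}).

\subsection{The intrinsic currents}

We have $f'\le3$, and $f$ increases only on $[0,2]$, where it gains $4$. Hence $\operatorname{sgn}(p-m)[f(p)-f(m)]\le\min(3|p-m|,4)$. By Eqs.~(\ref{elementary}) and (\ref{Rv}),
\[
\Cov(u^2,f(p))=\av{(u^2-1)[f(p)-f(m)]}\le(4+12/\lambda)\av{(u-1)^2}\le10.4\,v .
\]
Let $Q$ and $Z$ be the standard deviations of $q$ and $n$. By Eq.~(\ref{box}), $q_i-n_i$ differs from its average by at most $116$. From $u^2=(u-\av u)^2+2\av uu-\av u^2$ and $\av u\le1$,
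\[
\Cov(u^2,q-n)\le116\,v+2\sqrt v\,(Q+Z).
\]
The second bound in Eq.~(\ref{elementary}) gives $|p_i-m|\le8.2\,|u_i-1|$ and
\[
|p_i^2-m^2|\le\left(|p_i^2-m^2|+2|p_i+m|/\lambda\right)|u_i-1|\le17.6\,|u_i-1| .
\]
So the standard deviations of $p$ and $p^2$ are at most $12\sqrt v$ and $25\sqrt v$. By Eq.~(\ref{network}), the function
\begin{equation}
E=\frac{Q^2}{125}+\frac{Z^2}{48r}
\end{equation}
then satisfies $\dot E\le2\sqrt v\,(Q+Z)-2Q^2/125-Z^2/24$. We add these estimates and use $4\sqrt v\,Q\le260v+Q^2/65$ and $4\sqrt v\,Z\le104v+Z^2/26$. The result is
\begin{equation}
\Cov(u^2,F)+\dot E\le491\,v-\beta E,\qquad\beta=\frac1{1300}.
\label{intrinsic}
\end{equation}

\subsection{The constraint on the reference potential}

Equations (\ref{Udot}), (\ref{electrical}), (\ref{chemical}) and (\ref{intrinsic}) combine into
\begin{equation}
\dot U+\dot E+\beta E\le491v-520\,\theta v+(\theta-1)\left[\av{u^2F}-j(c)\right].
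\label{sum}
\end{equation}
Let $y_i=(-2-p_i)_+\le2$. We have $f\le20$ on $[-2,4]$, and
\begin{equation}
f(-2-y)=20+24y+9y^2+y^3 .
\label{fy}
\end{equation}

If $\theta>1$, then $j(c)=40$ and $m>-2$. A neuron with $y_i>0$ has $u_i^2\le e^{-\lambda y_i}$, so $u_i^2[f(p_i)-20]\le46y_ie^{-\lambda y_i}<2$. Therefore $\av{u^2F}\le15.8+20+2<38$, and the right side of Eq.~(\ref{sum}) is at most $-29\theta v-2(\theta-1)$. This bound also holds if $\theta=1$.

If $\theta<1$, we are in Case 2 with $c=-2$ and $j(c)=0$. Using $v\le1$ and $F_i\ge-117$, the right side is at most $-29\theta v+608(1-\theta)$. Moreover $1-\theta=\av{1-e^{\lambda(p+2)}}\le\lambda\av y$.

By Eq.~(\ref{Rv}), we conclude that
\begin{equation}
\dot U+\dot E\le-2R-\beta E+
\begin{cases}0&\text{in Case 1},\\ 610\lambda\av y&\text{in Case 2}.\end{cases}
\label{almost}
\end{equation}

It remains to absorb the extra term in Case 2. Put $\xi_i=(-19-q_i)_+$, $\zeta_i=(n_i-4.2)_+$ and $b_i=(p_i+0.55)_+$. Then
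\begin{align*}
\dot y_i&\le-24y_i-9y_i^2+\xi_i+\zeta_i+g_l(Gy)_i,\\
\dot\xi_i&\le(5p_i^2-20)_+-\xi_i\le20y_i+5y_i^2+30b_i-\xi_i,\\
\dot\zeta_i&\le r(4b_i-\zeta_i).
\end{align*}
Where $y_i>0$, the first line follows from Eq.~(\ref{fy}), $J_i\le0$ and $-(Gp)_i\le(Gy)_i$. Where $y_i=0$, its left side vanishes almost everywhere and its right side is non-negative. The other two lines follow in the same way from Eq.~(\ref{network}). Since $\av{Gy}=0$, the function $Y=\av{y+1.1\xi+2\zeta/r}$ obeys
\begin{equation}
\dot Y\le-\av{2y+0.1\xi+\zeta}+41\av b\le-\av y-\beta Y+41\av b .
\label{Ydot}
\end{equation}
In Case 2 we have $c<-2+1/\lambda$. So $b_i>0$ implies $\lambda(p_i-c)\ge\lambda b_i+13.5$, and then $\rho_i\ge h_i^2/2\ge3\cdot10^5\lambda b_i$. It follows that $610\lambda\cdot41\av b\le R$.

Set $\mathcal L=U+E$ in Case 1 and $\mathcal L=U+E+610\lambda Y$ in Case 2. Equations (\ref{almost}), (\ref{Ydot}) and (\ref{UR}) give $\dot{\mathcal L}\le-\beta\mathcal L$ in both cases. On $\mathcal B$ the function $\mathcal L$ is bounded in terms of $\lambda$ alone. Using Eq.~(\ref{UR}) once more,
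\begin{equation}
\Var p+\Var q+\Var n\le K(\lambda)\,e^{-(t-t_0)/1300},\qquad t\ge t_0 ,
\end{equation}
where $K(\lambda)$ depends on nothing else. This proves the first result of the Introduction.

\section{Combined effect of the synapses on synchronisation: inhibition versus excitation}\label{combined}

We now prove Eq.~(\ref{orders}). The upper bound for $\sigma^*_{\rm inh}$ is Eq.~(\ref{main}) with $\omega=1$. Equations (\ref{critA}) and (\ref{critB}) give
\[
\sigma^*_{\rm exc}\le3+516\lambda\,(1+9\lambda/16)(1+e^{3.75\lambda})\le350\lambda^2e^{3.75\lambda}.
\]
For the lower bounds we exhibit equilibria that are not synchronous. At an equilibrium $q_i$ and $n_i$ are determined by $p_i$, and $F_i=\varphi(p_i)$ with the strictly decreasing function
\[
\varphi(p)=-(p^3+2p^2+4p+2.2).
\]

\subsection{Inhibitory networks ($V=-2$)}

Take two mutually coupled neurons with $\sigma\le1.9\lambda$. Let $p_*=-1.7$, so that $\varphi(p_*)=3.733$ and $\varphi'(p_*)=-5.87$. Choose $\kappa$ so that $\kappa(p_*+2)S(p_*)=\varphi(p_*)$. The equilibria are the zeros of the planar vector field whose first component is
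\[
\varphi(p_1)-\kappa(p_1+2)S(p_2)-\tfrac\sigma2(p_1-p_2),
\]
and whose second component is obtained by exchanging the indices. This field points into the square $[-2,0]^2$, so its degree there is $+1$.

Its only zero on the diagonal of the square is $(p_*,p_*)$, because $\varphi(p)-\kappa(p+2)S(p)$ is decreasing on $[-2,0]$. At that zero the Jacobian has a negative eigenvalue along the diagonal. The other eigenvalue is
\[
\varphi'(p_*)-\frac{\varphi(p_*)}{0.3}+\lambda\varphi(p_*)[1-S(p_*)]-\sigma
\ \ge\ 3.733\lambda-18.32-\sigma\ >\ 0 .
\]
This zero has index $-1$, so there is another zero, off the diagonal. Hence $\sigma^*_{\rm inh}\ge1.9\lambda$.

\subsection{Excitatory networks ($V=2$)}

Take $\kappa=0.05\,e^{0.4\lambda}$, $\sigma=0.04\,e^{0.4\lambda}$ and an even $N\ge200\sigma$. Couple the neurons electrically all-to-all, with $g_l=\sigma/N$, and chemically in disjoint mutual pairs. We look for an equilibrium with one pair at potential $P$ and all other neurons at potential $p$. The conditions are
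\begin{align*}
\varphi(P)+\kappa(2-P)S(P)-\sigma(1-2/N)(P-p)&=0,\\
\varphi(p)+\kappa(2-p)S(p)+(2\sigma/N)(P-p)&=0 .
\end{align*}
Consider the rectangle $0\le P\le2$, $-1\le p\le-0.65$. The first expression is at least $-2.2+1.8\kappa-\sigma>0$ at $P=0$, and it is negative at $P=2$. The second is at least $\varphi(-1)=0.8$ at $p=-1$. At $p=-0.65$ we have $S(p)\le e^{-0.4\lambda}$, so it is at most $-0.17+0.1325+0.0265<0$. The Poincar\'e-Miranda theorem gives a common zero, and $P\ne p$ there. Hence $\sigma^*_{\rm exc}\ge0.04\,e^{0.4\lambda}$.

So no polynomial analogue of Eq.~(\ref{main}) exists for excitation. A small group of neurons can hold itself depolarised against exponentially strong gap junctions. This contrasts with the local picture of Ref.~\cite{BMG}, in which excitation assists the electrical synapses and inhibition opposes them.

\section{Upper bound for the rate of information at any coupling strength}\label{information}

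Here $C$ is any non-negative matrix with zero diagonal, so a synchronous state need not exist. Entropies are in natural units. All invariant probability measures are supported in $\mathcal B$. Ruelle's inequality \cite{Ruelle} states that the KS entropy of a compactly supported invariant measure of a $C^1$ map is at most the mean sum of its positive Lyapunov exponents. Applied to the time-one map, it gives $H_{KS}\le H_L$.

We bound $H_L$ by the trace method \cite{Temam,Pogromsky}. For a square matrix $A$, let $\Trp A$ be the sum of the positive eigenvalues of its symmetric part. It equals the maximum of $\operatorname{tr}(\Pi A)$ over orthogonal projectors $\Pi$. So it is subadditive, and monotone in the quadratic form of $A$. By Liouville's formula, the logarithmic growth rate of a tangent volume of any dimension is at most $\Trp$ of the Jacobian. The sum of the positive exponents of an orbit is therefore at most the upper time average of this quantity.

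Give tangent vectors the norm $\|\delta\|^2=\sum_i(\delta p_i^2+\delta q_i^2/10+\delta n_i^2/(4r))$. The diagonal part of the linearised chemical term is non-positive and can be dropped. Equation (\ref{quadratic}) with $s=2p_i$ then gives
\[
\frac12\frac{d}{dt}\|\delta\|^2\le\delta p^{T}(3\mathbb I+g_lG+M)\,\delta p,
\qquad M_{ij}=-g_n(p_i-V)C_{ij}S'(p_j).
\]
A matrix whose only non-zero entry is an off-diagonal entry $M_{ij}$ has $\Trp=|M_{ij}|/2$. By $S'\le\lambda S$ we have $\sum_j|M_{ij}|\le\lambda|J_i|$. Hence $\Trp$ of the Jacobian, in this norm, is at most
\begin{equation}
\sum_{j=1}^N\left(3-g_l|\gamma_j|\right)_++\frac\lambda2\sum_{i=1}^N|J_i| .
\label{trace}
\end{equation}

The currents $J_i$ have no bound on $\mathcal B$ that is uniform in $g_n$, but their time averages do. Let $s_i=\operatorname{sgn}(p_i-V)$. Then $s_iJ_i=|J_i|$, and $\av{s\,Gp}\le0$ by Eq.~(\ref{dirichlet}). If $s_i=1$, then $p_i>-2$ and $F_i\le35.8$. If $s_i=-1$, then $p_i<2$, so $f(p_i)\ge0$ and $-F_i\le100.2$. Thus, for almost every time,
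\begin{equation}
\frac{d}{dt}\av{|p-V|}\le100.2-\av{|J|}.
\end{equation}
Since $\av{|p-V|}$ is bounded, the upper time average of $\av{|J|}$ is at most $100.2$ on every orbit. Inserting this in Eq.~(\ref{trace}) gives
\begin{equation}
H_{KS}\le H_L\le\sum_{j=1}^N\left(3-g_l|\gamma_j|\right)_++50.1\,\lambda N\le51\,\lambda N ,
\end{equation}
which is Eq.~(\ref{entropy}). No rescaling and no distinction between UPPER and LOWER networks is needed. The Appendix shows that the order $\lambda N$ cannot be lowered.

For an inhibitory network with equal in-degrees that satisfies Eq.~(\ref{main}), more is true. Every invariant measure then lives on the synchronous states, whose equations involve $\kappa$ but not $N$. The largest KS entropy is then independent of the size of the network.

\section{Conclusion}

The levelling off of the synchronisation threshold observed in Ref.~\cite{BMG} has a rigorous and global counterpart. An electrical coupling $\sigma$ of order $\lambda$ synchronises inhibitory networks of any size at any chemical strength, and no smaller order suffices. For example, an all-to-all inhibitory network synchronises as soon as $Ng_l\ge170\lambda$, whatever $g_n$ is. The same guarantee for excitatory networks requires a coupling exponential in $\lambda$. The linear bound on the rate of information holds without any conjecture, and for steep synapses the largest rate is of order exactly $\lambda N$.

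The results have limits. The constants are not optimal: at $\lambda=10$ we only locate $\sigma^*_{\rm inh}$ between $19$ and $1700$, and for $\omega=1$ and $\kappa$ below about $300$ the simple criterion (\ref{critA}) is less demanding than Eq.~(\ref{main}). The lower bounds concern all initial conditions and all invariant measures, and we do not claim that the equilibria or the chaotic sets used for them are attractors. The value $\lambda_0$ is not computed. Finally, we bypass the conjecture of Ref.~\cite{BMDH} and do not decide it.

\section{Appendix}

\subsection*{A lower bound of order $\lambda N$ for the KS entropy}

We build an inhibitory network of fixed size that follows a chaotic flow at a speed proportional to $\lambda$. The idea that competition can carry arbitrary dynamics is due to Smale \cite{Smale}. Realising a vector field through a low-rank synaptic matrix goes back to Refs.~\cite{Funahashi,Vakulenko}, and the crossing argument is the usual one for topological horseshoes \cite{Kennedy}.

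\emph{The flow to be followed.} In the disc of radius $4$ with coordinates $\eta=(\eta_1,\eta_2)$, let $\Omega=[-1,1]^2$ and $\Omega_\pm=\{\eta\in\Omega:|\eta_1\mp\frac12|\le\frac14\}$. Take a Smale horseshoe $\Psi$, isotopic to the identity through diffeomorphisms that fix a neighbourhood of the boundary, with
\[
\Psi(\eta)=\pm\left(8(\eta_1\mp\tfrac12),\ \tfrac18\eta_2+\tfrac12\right)\quad\text{on }\Omega_\pm .
\]
Its suspension is a smooth vector field $X$ on a compact solid torus $\mathcal T\subset\mathbb R^3$ with coordinates $(\vartheta\bmod1,\eta)$. The angle $\vartheta$ has unit speed, and $\Psi$ is the return map to $\vartheta=0$.

By Gronwall's inequality there is $\delta>0$ with the following property. Suppose that a curve $x(s)$ starts at $(0,\eta)$ with $\eta\in\Omega$, and satisfies $|dx/ds-X(x)|\le\delta$ while it is in $\mathcal T$. Then it completes a turn in the interior of $\mathcal T$, with $\frac12\le d\vartheta/ds\le2$, and returns to $\vartheta=0$ within distance $\frac14$ of $\Psi(\eta)$.

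For $a\in\{0,\dots,d\}^3$ put $\pi_a=\prod_{\nu=1}^3\binom d{a_\nu}$. The functions $\pi_ae^{a\cdot x}/\sum_{a'}\pi_{a'}e^{a'\cdot x}$ are the Bernstein basis polynomials in the variables $e^{x_\nu}/(1+e^{x_\nu})$. By the Weierstrass theorem we can fix $d\ge1$ and vectors $b_a\in\mathbb R^3$ such that
\begin{equation}
B(x)=\frac{\sum_ab_a\pi_ae^{a\cdot x}}{\sum_a\pi_ae^{a\cdot x}}
\quad\text{satisfies}\quad
|B(x)-x-X(x)|\le\frac\delta2\quad\text{on }\mathcal T .
\label{bernstein}
\end{equation}

\emph{The network.} Let $\varepsilon>0$ be small, let $\lambda\ge\varepsilon^{-3}$, and put $p^\circ=-2+1/(\varepsilon\lambda)$. Take two layers of neurons, each indexed by $a$, so that there are $N_0=2(d+1)^3$ neurons. Set $g_l=0$ and $g_n=1$. Neuron $a$ of either layer is inhibited by neuron $a'$ of the other layer with weight
\[
\frac{5.8\,\varepsilon\lambda}{S(p^\circ)}\,\pi_{a'}\,(1-\varepsilon\,a\cdot b_{a'}).
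\]
These weights are positive for small $\varepsilon$. The states in which the two layers agree form an invariant set, and we restrict to it. Write $p_a=p^\circ+z_a/\lambda$ and, with $e_\nu$ the unit vectors of $\mathbb R^3$,
\[
x_\nu=z_{e_\nu}-z_0,\qquad
\chi_a=z_a-z_0-a\cdot x,\qquad
\Gamma=\sum_a\pi_ae^{z_a},\qquad
\tilde B=\Gamma^{-1}\sum_ab_a\pi_ae^{z_a}.
\]
Let $\mu=2/(\varepsilon\lambda)\le2\varepsilon^2$. Call a state \emph{admissible} if $x\in\mathcal T$ and, for all $a$,
\begin{equation}
|\Gamma-1|\le\sqrt\varepsilon,\qquad|\chi_a|\le\sqrt\varepsilon,\qquad
|q_a+19|\le25\mu,\qquad|n_a+1.6|\le4\mu .
\label{admissible}
\end{equation}
On admissible states the $z_a$ are bounded independently of $\varepsilon$ and $\lambda$, and the constants in the $O$ terms below are independent of them too. For small $\varepsilon$ we have $0<p_a+2<\mu$. It follows that $F_a=5.8+O(\varepsilon^2)$ and $S(p_a)/S(p^\circ)=e^{z_a}(1+O(e^{-\lambda}))$. In the time $\tau=5.8\lambda t$, Eq.~(\ref{network}) becomes
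\[
\frac{dz_a}{d\tau}=1-(1+\varepsilon z_a)\,\Gamma\,(1-\varepsilon\,a\cdot\tilde B)+O(\varepsilon^2)
=1-\Gamma+\varepsilon\Gamma\,(a\cdot\tilde B-z_a)+O(\varepsilon^2).
\]
Consequently
\begin{equation}
\frac{d\Gamma}{d\tau}=\Gamma(1-\Gamma)+O(\varepsilon),\qquad
\frac{d\chi_a}{d\tau}=-\varepsilon\Gamma\chi_a+O(\varepsilon^2),\qquad
\frac{dx}{d\tau}=\varepsilon\Gamma(\tilde B-x)+O(\varepsilon^2).
\label{reduced}
\end{equation}
For small $\varepsilon$, the first two equations show that the flow points strictly inward at the limits set for $\Gamma$ and $\chi_a$ in Eq.~(\ref{admissible}). The same holds for $q_a$ and $n_a$, because $|5p_a^2-20|<20\mu$ and $|4(p_a+2)|<4\mu$. So a solution remains admissible as long as $x$ remains in $\mathcal T$.

On admissible states $\tilde B=B(x)+O(\sqrt\varepsilon)$. In the time $s=\varepsilon\tau$, Eqs.~(\ref{bernstein}) and (\ref{reduced}) therefore give $|dx/ds-X(x)|\le\delta/2+O(\sqrt\varepsilon)$. We now fix $\varepsilon$ so small that this is at most $\delta$ and all the preceding statements hold, and we set $\lambda_0=\varepsilon^{-3}$.

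\emph{Counting orbits.} Call a continuous path of admissible states a \emph{crossing} if its projection $x$ lies in $\{0\}\times\Omega$ and joins $\eta_1=-1$ to $\eta_1=1$. Crossings exist: take $\eta_2=0$, $\chi_a=0$, $\Gamma=1$, $q_a=-19$ and $n_a=-1.6$.

A crossing contains a subpath in $\Omega_+$ and a subpath in $\Omega_-$, each joining the vertical sides of its strip. The return to $\vartheta=0$ is continuous, since $d\vartheta/ds\ge\frac12$. It maps each subpath to a path of admissible states with $|\eta_2|\le\frac78$ that joins $\eta_1\le-\frac74$ to $\eta_1\ge\frac74$. This image again contains a crossing. By induction, every word of length $\ell$ in the symbols $\pm$ is the itinerary of an orbit, and that orbit completes it within a time $2\ell$ in the variable $s$.

Orbits with different words become separated within that time by a distance that does not depend on $\ell$. Otherwise their lifted angles would remain close, and they would meet the section at nearly the same times and places, although $\Omega_+$ and $\Omega_-$ are a distance $\frac12$ apart. These orbits lie in $\mathcal B$. The topological entropy on $\mathcal B$, in the original time, is thus at least
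\[
\tfrac12\ln2\cdot5.8\,\varepsilon\lambda>2\varepsilon\lambda .
\]
By the variational principle, the topological entropy of a continuous map of a compact metric space is the supremum of the KS entropies of its invariant measures \cite{Walters}. So the network has an invariant measure with $H_{KS}\ge2\varepsilon\lambda$.

For $N\ge N_0$, take $\lfloor N/N_0\rfloor$ disjoint copies of this network with the product measure, and leave the remaining neurons uncoupled at their equilibrium. Entropy is additive over products, so
\begin{equation}
H_{KS}\ge2\varepsilon\lambda\lfloor N/N_0\rfloor\ge c_0\lambda N,\qquad c_0=\varepsilon/N_0 .
\end{equation}

\end{document}
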